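\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\vect}{\operatorname{vec}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\im}{\operatorname{im}}
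\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{Algebraic modules for dihedral $2$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for a module over a dihedral $2$-group in characteristic $2$ to be algebraic, that is, to have only finitely many indecomposable summands in its tensor powers. The module is replaced by a pair of spectral sequences on the Tate cohomology of the centre, and this pair by smaller and smaller ones, until Kronecker's classification decides the question. In particular, algebraicity is decidable over finite fields. We deduce that Craven's conjecture relating algebraic and periodic modules fails in both directions, for every dihedral $2$-group of order at least $8$.
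\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Algebraic modules were introduced by Alperin \cite{Al}. A module for a finite group is \emph{algebraic} if its class in the Green ring is a root of a non-zero integer polynomial. Equivalently, only finitely many indecomposable modules occur as summands of its tensor powers \cite[II.5]{Fe}. An indecomposable module is algebraic exactly when its source is, so the basic case in characteristic $p$ is that of a $p$-group. Every module for a cyclic $p$-group is algebraic. For the Klein four-group, Conlon's computation of all tensor products \cite{Co} shows that the non-algebraic indecomposable modules are the Heller translates $\Omega^nk$ with $n\ne0$. As far as we know, the algebraic modules have not been determined for any non-abelian $p$-group.

The first groups to consider are the dihedral $2$-groups
\[
G=\gen{g,h\mid g^2=h^2=(gh)^{2q}=1},\qquad q\geq2\text{ a power of }2.
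\]
Their indecomposable modules were classified by Bondarenko \cite{Bo1} and Ringel \cite{Ri} in terms of strings and bands, but their tensor products are poorly understood. Darp\"o and Gill \cite{DG} computed the Loewy length of a tensor product. Archer \cite{Ar} proved that the trivial module is the only algebraic indecomposable module of odd dimension. Craven \cite{Cr} proved that a stable Auslander--Reiten component of non-periodic modules contains at most one algebraic module, and proposed the following answer to the general question.

\begin{conjecture}[{\cite[Conjecture B]{Cr}}]
A faithful indecomposable $kG$-module which is not induced from a proper subgroup is algebraic if and only if it is periodic.
\end{conjecture}

The results of Archer and Craven are necessary conditions for algebraicity. We obtain a condition which is also sufficient, and which applies to every module. To do so we enlarge the category of $kG$-modules to a category of \emph{pairs}: vector spaces carrying two spectral sequences (Definition~\ref{def:pair}). Put $z=(gh)^q$, and let $\hat H(M)=\ker(1+z)/\im(1+z)$ be the Tate cohomology of the centre $\gen z$. The restrictions $M_x$ and $M_y$ of $M$ to the Klein four-subgroups $\gen{g,z}$ and $\gen{h,z}$ give Bockstein spectral sequences $\partial M_x$ and $\partial M_y$ on $\hat H(M)$. Our main result is the following.

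\begin{thmx}[Proposition~\ref{prop:centre}, Theorem~\ref{thm:main} and Corollary~\ref{cor:decide}]\label{thm:A}
Let $k$ be an algebraically closed field of characteristic $2$.
\begin{enumerate}
\item A $kG$-module $M$ is algebraic if and only if neither $M_x$ nor $M_y$ has a summand $\Omega^nk$ with $n\neq0$, and the pair $(\partial M_x,\partial M_y)$ is algebraic.
\item A pair is algebraic if and only if it is collapsible (Definition~\ref{def:collapse}). This condition is defined by a terminating recursion. Its only tests are the absence of summands $\Omega^nk$, $n\ne0$, from certain modules over $k[x,y]/(x^2,y^2)$, and a condition on eigenvalues which is empty for $k=\overline{\mathbb F}_2$.
\end{enumerate}
In particular, it is decidable whether a module over a finite field of characteristic $2$, for a finite group with dihedral Sylow $2$-subgroups, is algebraic.
\end{thmx}

The criterion is recursive. It does not list the algebraic strings and bands in closed form, and it does not decompose arbitrary tensor products. It is, however, easy to apply, and it settles Craven's conjecture.

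\begin{thmx}[Theorem~\ref{thm:craven}]\label{thm:B}
For every $q\ge2$ and $n\ge1$ there are faithful indecomposable $kG$-modules $M_n$ and $B_n$, of dimensions $2qn+2$ and $4qn+4$, which are defined over $\mathbb F_2$ and are not induced from proper subgroups, such that
\begin{enumerate}
\item $M_n$ is algebraic and not periodic;
\item $B_n$ is periodic and not algebraic.
\end{enumerate}
\end{thmx}

Non-periodic algebraic modules nevertheless obey a rigid multiplication rule. The next result contains Archer's theorem.

\begin{thmx}[Theorem~\ref{thm:strings}]\label{thm:C}
The non-trivial indecomposable algebraic $kG$-modules which are not projective over $\gen g$ are self-dual string modules of even dimension. They are totally ordered in such a way that, for $M\preceq N$,
\[
M\otimes N\cong M\oplus M\oplus B,
\]
where $B$ is a direct sum of band modules and projective modules.
\end{thmx}

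Two observations drive the proofs. First, a tensor functor whose subfunctors form a finite chain, of the kind produced by strings, is forced to carry a multiplicative spectral sequence (Proposition~\ref{prop:ordered}). Second, the chain complex of the polygon on which $G/\gen z$ acts splits after inflation to $G$, so that a module can be recovered as a summand from its two restrictions and their gluing (Proposition~\ref{prop:circle}).

The lexicographic order on strings that we use is the one from the functorial filtration method \cite{Ri,CB}. Its interplay with tensor products is familiar for complexes over $k[U,V]/(UV)$ in knot Floer homology \cite{DHST}. The argument of Lemma~\ref{lem:extreme} is akin to the theory of involutive residuated chains \cite{Je}.

In \S1 we set up pairs of spectral sequences and recall their classification. In \S2 we construct the spectral sequence derived from an algebraic pair, and use it to remove differentials. In \S3 we treat pairs with one differential in each direction, which include the $kG$-modules. The criterion is assembled in \S4. In \S5 we prove Theorems~\ref{thm:B} and~\ref{thm:C}, and \S6 runs the recursion on an example.

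From now on $k$ is algebraically closed of characteristic $2$. Modules are finite dimensional left modules, and $\vect$ denotes the category of finite dimensional vector spaces.

\section{Pairs of spectral sequences}

\subsection{Algebraic objects and gluing}

By a \emph{tensor category} we mean an additive $k$-linear category with finite dimensional morphism spaces and split idempotents, equipped with a $k$-bilinear rigid symmetric monoidal structure such that $\End(\one)=k$. It need not be abelian. The Krull--Schmidt theorem holds, and an endomorphism of an indecomposable object is the sum of a scalar and a nilpotent. \emph{Tensor functors} are $k$-linear and strong symmetric monoidal.

An object $V$ is \emph{algebraic} if its tensor powers have finitely many indecomposable summands up to isomorphism. Direct sums, summands, tensor products and duals of algebraic objects are algebraic, and so are their images under tensor functors. Let $\gen V$ be the smallest full subcategory which contains $\one$ and $V$ and is closed under sums, summands, tensor products and duals. Then $V$ is algebraic if and only if $\gen V$ is \emph{finite}, meaning that it has finitely many indecomposable objects up to isomorphism.

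\begin{lemma}\label{lem:full}
A full tensor functor sends each indecomposable object to zero or to an indecomposable object. Two indecomposable objects with isomorphic non-zero images are isomorphic.
\end{lemma}

\begin{proof}
A non-zero quotient of a local ring is local. Mutually inverse isomorphisms between the images lift to morphisms whose composite is not nilpotent, and hence is invertible.
\end{proof}

\begin{construction}
Let $H_i\colon\cA_i\to\vect$, $i=1,2$, be tensor functors. The \emph{gluing} $\cA_1\times_{\vect}\cA_2$ has as objects the triples $(A_1,A_2,\phi)$, where $A_i\in\cA_i$ and $\phi\colon H_1A_1\to H_2A_2$ is an isomorphism. Its morphisms are the pairs $(f_1,f_2)$ with $H_2(f_2)\phi=\phi'H_1(f_1)$. It is a tensor category, with tensor products and duals formed componentwise.
\end{construction}

\begin{lemma}\label{lem:glue}
Let $F_i\colon\cA_i\to\cB_i$ be full tensor functors and $H_i\colon\cB_i\to\vect$ tensor functors, for $i=1,2$. Suppose that $\cA_1$ and $\cA_2$ are finite. Then an object $(A_1,A_2,\phi)$ of the gluing along $H_1F_1$ and $H_2F_2$ is algebraic if and only if $(F_1A_1,F_2A_2,\phi)\in\cB_1\times_{\vect}\cB_2$ is algebraic.
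\end{lemma}

\begin{proof}
The induced tensor functor $F$ between the gluings is full, because the compatibility condition on $(f_1,f_2)$ only involves $F_1f_1$ and $F_2f_2$. An indecomposable object killed by $F$ has the form $(X_1,0,0)$ or $(0,X_2,0)$ with $X_i$ indecomposable, so there are finitely many of them. The claim now follows from Lemma~\ref{lem:full}.
\end{proof}

\subsection{Spectral sequences}

For $\alpha\in k$ let $K_\alpha$ be the Hopf algebra $k[d]/(d^2)$ with
\[
\Delta d=d\otimes1+1\otimes d+\alpha\,d\otimes d.
\]
Every $K_\alpha$-module is the sum of a trivial and a free module, and free modules form a tensor ideal. Hence the homology $H(V)=\ker d/\im d$ is a tensor functor, via $[v]\otimes[w]\mapsto[v\otimes w]$.

\begin{definition}
Put $\cS(\emptyset)=\vect$, with $\omega$ the identity functor, and recursively
\[
\cS(\alpha_1,\dots,\alpha_r)=\md K_{\alpha_1}\times_{\vect}\cS(\alpha_2,\dots,\alpha_r),
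\]
glued along $H$ and $\omega$. On this category, $\omega$ takes the underlying space of the first component. The objects are called \emph{spectral sequences}.
\end{definition}

Thus a spectral sequence is a vector space $E_1$ together with differentials $d_i$ on $E_i$ for $1\le i\le r$, where $E_{i+1}=H(E_i,d_i)$. A morphism is a linear map which induces a chain map on every page. The constant $\alpha_i$ governs the action of $d_i$ on tensor products.

Let $I_i$ be the spectral sequence with basis $e_i,f_i$, with $d_ie_i=f_i$ and all other differentials zero. Write $1$ for the basis vector of $\one$, and order these vectors by
\begin{equation}\label{eq:order}
e_1>\dots>e_r>1>f_r>\dots>f_1.
\end{equation}
Given two spaces with bases, the \emph{elementary map} $e\mapsto e'$ sends the basis vector $e$ to the basis vector $e'$ and kills the other basis vectors. It is \emph{decreasing} if $e>e'$.

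\begin{lemma}\label{lem:ss}
The indecomposable objects of $\cS(\alpha_1,\dots,\alpha_r)$ are $\one,I_1,\dots,I_r$. The morphisms between them are spanned by the identities and the decreasing elementary maps. Moreover $I_i^*\cong I_i$, and $I_i\otimes I_j\cong I_i\oplus I_i$ for $i\le j$.
\end{lemma}

\begin{proof}
Splitting each page into a free and a trivial part gives the first claim. Let $j>i$, or let $I_j$ stand for $\one$. A linear map $I_i\to I_j$ is a morphism exactly when it kills $f_i$, and a linear map $I_j\to I_i$ is a morphism exactly when its image lies in $kf_i$. Also $\End(I_i)=k[d_i]$. This gives the second claim. On $I_i^*$ and on $I_i\otimes I_j$ the differentials before $d_i$ vanish and $d_i$ acts freely, which gives the last claim.
\end{proof}

\subsection{Strings and bands}

\begin{definition}\label{def:pair}
A \emph{pair} is an object of
\[
\cP(\alpha_1,\dots,\alpha_r;\beta_1,\dots,\beta_s)=\cS(\alpha_1,\dots,\alpha_r)\times_{\vect}\cS(\beta_1,\dots,\beta_s),
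\]
glued along $\omega$ on both sides. So it is a vector space with a \emph{horizontal} and a \emph{vertical} spectral sequence.
\end{definition}

A differential which vanishes on a pair $W$ vanishes on all of $\gen W$. We may therefore delete it, or insert a zero differential, without changing $\gen W$.

Consider a finite graph which is a line or a cycle. Suppose that its edges are arrows labelled by differentials, alternately horizontal and vertical. It defines a pair with the vertices as a basis. In the horizontal spectral sequence, an arrow labelled $d_i$ spans a summand $I_i$, and a vertex meeting no horizontal arrow spans a summand $\one$. The vertical spectral sequence is defined in the same way. For a line, this pair is called a \emph{string}. For a cycle with no non-trivial rotational symmetry, one replaces each vertex by $k^n$ and one arrow by an invertible Jordan block, and obtains a \emph{band}.

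By Lemma~\ref{lem:ss}, a spectral sequence amounts to a filtration indexed by the chain \eqref{eq:order}, together with isomorphisms between the subquotients at $e_i$ and $f_i$. So pairs are representations of a bunch of two chains, or of a clan without special elements, and their classification is known.

\begin{theorem}[\cite{Bo2,CB}]\label{thm:strings-bands}
The indecomposable pairs are the strings and the bands. Two strings are isomorphic only if their labelled graphs are isomorphic.
\end{theorem}

Now suppose that there is a single horizontal differential $x$, and let $y_1,\dots,y_s$ be the vertical ones. We have the tensor functor $H(W)=\ker x/\im x$. It vanishes on bands. Call a vertex of a string $S$ \emph{free} if it meets no $x$-arrow. There are at most two free vertices, and their classes form a basis of $H(S)$.

For a free vertex $e$, walk along $S$ starting at $e$. Record the label of each arrow traversed forwards and the formal inverse of the label of each arrow traversed backwards, and finish with a symbol $*$. The resulting word $w(e)$ determines $S$. It also determines $e$: a string with two free vertices has a middle arrow, which a reflection would reverse. We order the free vertices of all strings lexicographically by their words, using
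\[
y_1>\dots>y_s>*>y_s^{-1}>\dots>y_1^{-1},\qquad x>*>x^{-1}.
\]

\begin{lemma}\label{lem:graphmap}
Let $e>e'$ be free vertices of strings $S$ and $S'$. Then there is a morphism $\phi\colon S\to S'$ such that $H(\phi)$ is the elementary map $e\mapsto e'$.
\end{lemma}

\begin{proof}
Suppose that the words agree in exactly their first $m$ letters. Let $u_0=e,\dots,u_m$ and $u'_0=e',\dots,u'_m$ be the vertices visited. Put $\phi(u_i)=u_i'$, and let $\phi$ kill the other vertices.

For each of the two spectral sequences, $\phi$ is a sum of identity maps between indecomposable summands and of at most one elementary map $u_m\mapsto u_m'$. Our order on symbols is the order \eqref{eq:order}, so this elementary map is decreasing. By Lemma~\ref{lem:ss}, $\phi$ is a morphism.

If $S$ has a second free vertex, then $\phi$ kills it unless it is $u_m$. In that case the next symbol of $w(e)$ is $*$, in a horizontal position, so the next symbol of $w(e')$ is $x^{-1}$. Hence $u'_m\in\im x$, and its class is zero.
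\end{proof}

\section{Derived spectral sequences}

\subsection{Ordered functors}

We fix a representative of each isomorphism class of indecomposable objects in a tensor category $\cA$.

\begin{definition}
A tensor functor $H\colon\cA\to\vect$ is \emph{ordered} if the following data exist. For each indecomposable $S$ there is a basis $E(S)$ of $H(S)$ with at most two elements. On $E=\bigsqcup_SE(S)$ there is a total order such that every decreasing elementary map is the image of a morphism under $H$.
\end{definition}

In this subsection $\cA$ is finite and $H$ is ordered. We write $1$ for the element of $E(\one)$.

\begin{lemma}\label{lem:sub}
The images under $H$ of the morphisms between indecomposable objects are spanned by the identities and the decreasing elementary maps. The non-zero subfunctors of $H$ are the functors $H_{\le e}$, $e\in E$, spanned by the basis vectors which are at most $e$.
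\end{lemma}

\begin{proof}
Let $\phi\colon S\to S'$, and suppose that $e'\in E(S')$ occurs in $H(\phi)(e)$, where $e'>e$. Let $\psi\colon S'\to S$ induce $e'\mapsto e$. Then $H(\psi\phi)$ has rank one and is not nilpotent. So $\psi\phi$ is invertible, $\dim H(S)=1$ and $S=S'$. This forces $e=e'$, a contradiction. Hence $H(\phi)$ is a combination of decreasing elementary maps and, when $S=S'$, a diagonal map. The diagonal map is scalar because $\End(S)$ is local.

It follows that each $H_{\le e}$ is a subfunctor. If a subfunctor contains a vector with leading term $e$, then applying elementary maps shows that it contains every $e'<e$, and hence also $e$.
\end{proof}

\begin{lemma}\label{lem:extreme}
The largest element $e$ and the smallest element $f$ of $E$ belong to the same indecomposable object.
\end{lemma}

\begin{proof}
Let $B=H_{\le f}$ be the smallest non-zero subfunctor of $H$, let $N$ be the largest proper subfunctor, and let $U_0=H_{\le1}$. Taking annihilators under $H(X^*)=H(X)^*$ reverses the chain of subfunctors. So $N(X^*)$ is the annihilator of $B(X)$.

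For subfunctors $U$ and $U'$, let $UU'$ be the subfunctor generated by all subspaces $U(X)\otimes U'(Y)\subseteq H(X\otimes Y)$. This product is associative, commutative and monotone. Its unit is $U_0$, since $U_0$ is generated by $1\in H(\one)$. From $0\ne BB\subseteq BU_0=B$ we get $BB=B$.

A morphism $X\otimes Y\to\one$ corresponds to a morphism $Y\to X^*$, which carries $N(Y)$ into $N(X^*)$. It therefore kills $B(X)\otimes N(Y)$. So $BN$ vanishes on $\one$, and since the subfunctors form a chain, $BN\subseteq U_0$. Thus
\begin{equation}\label{eq:BN}
BN=B(BN)\subseteq BU_0=B.
\end{equation}

Let $f\in E(S)$ and $n=\dim H(S)$, and suppose that $e\notin E(S)$. Then $N(S)=H(S)$. By \eqref{eq:BN}, the space $B(S\otimes S)$ contains $f\otimes H(S)+H(S)\otimes f$, which has dimension $2n-1$. The dimension of $B(X)$ is the multiplicity of $S$ in $X$. Hence $n(2n-1)\le n^2$, so $n=1$.

Up to summands killed by $H$, we now have $S\otimes S\cong S$. Since $S$ has categorical dimension $1$, we also have $S^*\otimes S\cong\one$ up to such summands. Computing $S^*\otimes S\otimes S$ in two ways gives $S=\one$. But then $B(\one)=H(\one)$, so $N(\one)=0$. This contradicts $N(S)=H(S)$.
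\end{proof}

\begin{proposition}\label{prop:ordered}
The indecomposable objects of $\cA$ not killed by $H$ can be listed as $\one,S_1,\dots,S_r$, where $E(S_i)=\{e_i,f_i\}$ and $E$ is ordered as in \eqref{eq:order}. There are constants $\alpha_1,\dots,\alpha_r$ and a full tensor functor
\[
F\colon\cA\to\cS(\alpha_1,\dots,\alpha_r)
\]
with $\omega F=H$ and $F(S_i)=I_i$.
\end{proposition}

\begin{proof}
We use induction on $|E|$. If $E=\{1\}$, take $F=H$. Otherwise Lemma~\ref{lem:extreme} gives an indecomposable $S_1$ with $E(S_1)=\{e_1,f_1\}$, where $e_1$ is the largest and $f_1$ the smallest element of $E$. Let $d$ act as $e_1\mapsto f_1$ on $H(S_1)$, and as zero for all other indecomposable objects. By Lemma~\ref{lem:sub}, $d$ is a natural endomorphism of $H$.

Every vector of every $H(X)$ is the image of $e_1$ under a morphism $S_1\to X$. So a natural endomorphism of the bifunctor $H(X)\otimes H(Y)$ is determined by its value on $e_1\otimes e_1$. The four endomorphisms $1\otimes1$, $d\otimes1$, $1\otimes d$, $d\otimes d$ send this vector to a basis of $H(S_1)\otimes H(S_1)$. Hence $d_{X\otimes Y}$ is a fixed linear combination of them. Taking $X=\one$ or $Y=\one$ shows that
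\[
d_{X\otimes Y}=d\otimes1+1\otimes d+\alpha_1\,d\otimes d
\]
for some $\alpha_1\in k$.

Thus $H$ lifts to a tensor functor $\cA\to\md K_{\alpha_1}$. Its homology is an ordered tensor functor with basis set $E\setminus\{e_1,f_1\}$, which lifts to $\cS(\alpha_2,\dots,\alpha_r)$ by induction. The two lifts together define $F$. It is full by Lemmas~\ref{lem:ss} and~\ref{lem:sub}.
\end{proof}

\subsection{Removing differentials}

\begin{construction}\label{con:derived}
Let $W$ be an algebraic pair with a single horizontal differential $x$. By Theorem~\ref{thm:strings-bands} and Lemma~\ref{lem:graphmap}, the homology $H$ of $x$ is an ordered functor on the finite category $\gen W$. The \emph{derived spectral sequence} of $W$ is $\partial W=F(W)$, where $F$ is given by Proposition~\ref{prop:ordered}. Its underlying space is $H(W)$.

To compute $\partial W$, write $W$ as a sum of strings and bands.
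\begin{itemize}
\item A one-vertex string contributes a summand $\one$.
\item Any other string with a free vertex has two of them, and contributes an arrow from the larger to the smaller. The remaining summands contribute nothing.
\item Isomorphic strings give the same differential, and the differentials come in decreasing order of the larger free vertices.
\item The constant of the differential given by $S$ is found by decomposing $S\otimes S$ and evaluating this differential on $e\otimes e$, where $e$ is the larger free vertex of $S$.
\end{itemize}
\end{construction}

Let $W$ be a pair whose horizontal spectral sequence has differentials $d_1,\dots,d_r$, with $r\ge2$. Let $W'$ be the pair obtained by forgetting $d_2,\dots,d_r$. The forgotten differentials form a spectral sequence $\Sigma$ on $H(W')$. If $W'$ is algebraic, we obtain a second pair
\[
W''=(\Sigma,\partial W')
\]
on the space $H(W')$.

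\begin{proposition}\label{prop:split}
The pair $W$ is algebraic if and only if $W'$ and $W''$ are algebraic.
\end{proposition}

\begin{proof}
Forgetting differentials is a tensor functor, so we may assume that $W'$ is algebraic. By definition,
\[
\cP(\alpha_1,\dots,\alpha_r;\beta_1,\dots,\beta_s)=\cP(\alpha_1;\beta_1,\dots,\beta_s)\times_{\vect}\cS(\alpha_2,\dots,\alpha_r),
\]
glued along $H$ and $\omega$. The pair $W$ lies in the subcategory $\gen{W'}\times_{\vect}\cS(\alpha_2,\dots,\alpha_r)$. Apply Lemma~\ref{lem:glue} to the functor $F$ of Proposition~\ref{prop:ordered} and the identity functor.
\end{proof}

\section{Pairs with one differential in each direction}

\subsection{The dihedral Hopf algebras}\label{ss:hopf}

The category $\cP(\alpha;\beta)$ is the category of modules over the Hopf algebra
\[
\Lambda=k\gen{x,y}/(x^2,y^2),
\]
in which $x$ generates $K_\alpha$ and $y$ generates $K_\beta$. The antipode fixes $x$ and $y$. Put
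\[
g=1+\alpha x,\qquad h=1+\beta y,\qquad t=xy+yx,\qquad \theta=ght.
\]
The elements $g$ and $h$ are group-like and have square $1$. The element $t$ is central, and $\Lambda$ is a free $k[t]$-module with basis $1,x,y,yx$. For a power $q\geq1$ of $2$, put $\Lambda_q=\Lambda/(t^q)$. This is a local algebra of dimension $4q$.

\begin{lemma}\label{lem:theta}
We have $(gh)^2=1+\alpha\beta\theta$ and $\Delta\theta=\theta\otimes1+1\otimes\theta+\alpha\beta\,\theta\otimes\theta$. Each $\Lambda_q$ is a Hopf algebra. For $q\geq 2$, the element $\delta=\theta^{q/2}$ is central in $\Lambda_q$ and generates a Hopf subalgebra $K\cong K_\gamma$, where $\gamma=(\alpha\beta)^{q/2}$.
\end{lemma}

\begin{proof}
Multiplying $gh+hg=\alpha\beta t$ by $gh$ gives the first identity. It suffices to prove the second when $\alpha$ and $\beta$ are indeterminates, and there it says that $(gh)^2$ is group-like. Repeated squaring gives the coproducts of $\theta^{q/2}$ and $\theta^q$. So $(t^q)=(\theta^q)$ is a Hopf ideal, and $k[\delta]\cong K_\gamma$.

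Since $\delta=(gh)^{q/2}t^{q/2}$, it remains to see that $(gh)^{q/2}$ is central in $\Lambda_{q/2}$. This is clear for $q=2$, as $\Lambda_1$ is commutative. For $q\ge4$ we have $(gh)^{q/2}=1+(\alpha\beta\theta)^{q/4}$, and we conclude by induction.
\end{proof}

For $\alpha=\beta=1$, the lemma shows that $\Lambda_q=kG$ and $\delta=1+z$. Thus $kG$-modules are pairs. In general $\delta$ differs from $t^{q/2}$ by a unit commuting with it, so the two elements have the same kernel and image on any module.

\subsection{The commutative case}

As an algebra, $\Lambda_1=k[x,y]/(x^2,y^2)$ is the group algebra of the Klein four-group, and $\Ext^*(k,k)=k[a,b]$. Its indecomposable modules are as follows \cite[\S4.3]{Be}:
\begin{itemize}
\item the free module;
\item the modules $\Omega^nk$, $n\in\mathbb Z$, of dimension $2|n|+1$;
\item the modules $L_{\zeta^m}=\ker(\zeta^m\colon\Omega^mk\to k)$, of dimension $2m$, where $\zeta$ is a non-zero linear form in $a,b$ and $m\ge1$.
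\end{itemize}
We call a $\Lambda_1$-module \emph{even} if it has no summand $\Omega^nk$ with $n\neq0$. Trivial summands are allowed. For $\alpha\beta\neq0$ the next lemma is due to Conlon \cite{Co}.

\begin{lemma}\label{lem:klein}
A $\Lambda_1$-module is algebraic if and only if it is even.
\end{lemma}

\begin{proof}
The $m$-th tensor power of $\Omega^nk$ has the summand $\Omega^{mn}k$, so $\Omega^nk$ is not algebraic for $n\ne0$. The trivial and the free module are algebraic.

Let $L=L_{\zeta^m}$ and let $V$ be any module. The Tate cohomology $\widehat{\Ext}{}^*(k,L\otimes V)$ is an extension of shifts of the kernel and the cokernel of $\zeta^m$ on $\widehat{\Ext}{}^*(k,V)$. So it is killed by $\zeta^{2m}$. In large degrees, and up to a shift, the cohomology of $\Omega^nk$ is $k[a,b]$ and that of $L_{\eta^l}$ is $k[a,b]/(\eta^l)$. Hence every non-free indecomposable summand of $L\otimes V$ is $L_{\zeta^l}$ for some $l\le2m$, and $L$ is algebraic.
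\end{proof}

\subsection{The invertible case}

\begin{lemma}\label{lem:inv}
Let $V$ be a $\Lambda$-module on which $t$ is invertible. Then $V$ is algebraic if and only if $\alpha\beta=0$ or all eigenvalues of $gh$ on $V$ are roots of unity.
\end{lemma}

\begin{proof}
Suppose that $\alpha\beta\ne0$, so that $\Lambda$ is the group algebra of the infinite dihedral group. If some eigenvalue of $gh$ is not a root of unity, then $gh$ has infinitely many eigenvalues on the tensor powers of $V$, and $V$ is not algebraic. Otherwise $V$ is a module for a finite dihedral group. Since $(gh+1)^2=\alpha\beta\theta$ is invertible, $g$ permutes the generalized eigenspaces of $gh$ without fixed points. So $V$ and its positive tensor powers are induced from the finite cyclic group $\gen{gh}$, and $V$ is algebraic.

Now suppose that $\alpha\beta=0$, say $\beta=0$. Then $\theta=gt$ is primitive, $C=k[x,t]=K_\alpha\otimes k[\theta]$ is a Hopf subalgebra, and $\Lambda=C\oplus yC$. We may assume that $V$ is indecomposable. The algebra $\Lambda[t^{-1}]$ is the ring of $2\times2$ matrices over $k[t^{\pm1}]$, with $x=E_{12}$ and $y=tE_{21}$. Hence
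\[
V\cong\Lambda\otimes_CJ,\qquad J=C/(x,(t-\lambda)^n),
\]
for some $\lambda\ne0$ and $n\geq1$. The restriction of $V$ to $C$ is $C/((t-\lambda)^n)$.

Let $R=k[x]/(x^2)$, with $\theta$ acting as $\alpha\lambda x$. Write $\lambda+\tau$ for the action of $t$ on $J$. On $J\otimes R$, the element $x$ acts as $1\otimes x$, and $t=g\theta$ acts as $\lambda+\tau\otimes g$. So $J\otimes R\cong C/((t-\lambda)^n)$, and the tensor identity gives
\[
V^{\otimes m}\cong\Lambda\otimes_C\bigl(J\otimes(J\otimes R)^{\otimes(m-1)}\bigr).
\]
The module $R$ is algebraic by Lemma~\ref{lem:klein}. If $Q\ge n$ is a power of $2$, then the primitive element $\theta^{2Q}+\lambda^Q\theta^Q$ and the element $x$ kill all tensor powers of $J$. So $J$ is algebraic, and therefore so is $V$.
\end{proof}

\subsection{The nilpotent case}

Let $q\ge2$. The subalgebras $A_x=k[x,\delta]$ and $A_y=k[y,\delta]$ of $\Lambda_q$ are Hopf algebras isomorphic to $K_\gamma\otimes K_\alpha$ and $K_\gamma\otimes K_\beta$. For a $\Lambda_q$-module $N$, denote its restrictions to them by $N_x$ and $N_y$. We regard these as pairs whose horizontal differential is $\delta$. Write $\hat H$ for the homology of $\delta$, and put
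\[
\cT=\md A_x\times_{\vect}\md A_y,
\]
glued along $\hat H$ on both sides. Restriction gives a tensor functor $\rho\colon\md\Lambda_q\to\cT$, $\rho N=(N_x,N_y,\mathrm{id})$.

For a Hopf subalgebra $B$, write $\Ind_B=\Lambda_q\otimes_B-$. Let
\[
c\colon\Ind_Kk\to\Ind_{A_x}k\oplus\Ind_{A_y}k
\]
be the map whose components are the canonical projections. For $\Lambda_q=kG$, it is the boundary map of the polygon on which $G/\gen z$ acts.

\begin{lemma}\label{lem:polygon}
In the stable module category of $\Lambda_q$, the trivial module is a direct summand of the cone of $c$.
\end{lemma}

\begin{proof}
Put $\bar\Lambda=\Lambda_{q/2}$. The source of $c$ is $\bar\Lambda$, and its target is $P=\bar\Lambda/\bar\Lambda x\oplus\bar\Lambda/\bar\Lambda y$. Extend the module $\bar\Lambda$ to $Y=\bar\Lambda\oplus km$ by setting
\[
xm=0,\qquad ym=y\in\bar\Lambda.
\]
Then $x^2=y^2=0$ on $Y$, and $t^qm=t^{q-1}xy=0$. So $Y$ is a $\Lambda_q$-module.

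The map $c$ extends to a homomorphism $Y\to P$ with $m\mapsto(1,0)$. Indeed, $x(1,0)=0$ and $y(1,0)=(y,0)=c(y)$. Let $P\to k$ be the sum of the two augmentations. It kills the image of $c$ and sends $(1,0)$ to $1$. We obtain morphisms of two-term complexes
\[
(\bar\Lambda\to Y)\longrightarrow(\bar\Lambda\xrightarrow{\,c\,}P)\longrightarrow(0\to k)
\]
whose composite is a quasi-isomorphism. So $k$ is a summand of the cone of $c$ in the bounded derived category. The stable category is a triangulated quotient of the latter \cite{Ric}, and the claim follows.
\end{proof}

\begin{proposition}\label{prop:circle}
A $\Lambda_q$-module $N$ is algebraic if and only if $\rho N$ is algebraic.
\end{proposition}

\begin{proof}
Only the ``if'' part needs proof. Let $T=(N_1,N_2,\phi)\in\cT$, and regard $U=\hat H(N_1)$ as a trivial $K$-module. Choose $K$-linear maps $\iota_i\colon U\to N_i$ which induce $\mathrm{id}$ and $\phi$ on homology. Let $\Psi(T)$ be the cone, in the stable category of $\Lambda_q$, of
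\[
\Ind_KU\to\Ind_{A_x}N_1\oplus\Ind_{A_y}N_2,\qquad a\otimes u\mapsto(a\otimes\iota_1u,\ a\otimes\iota_2u).
\]
Two choices of $\iota_i$ differ by a map $U\to\delta N_i$, and such a map factors through the free $K$-module $K\otimes U$. So the displayed map is well defined in the stable category. It follows that the isomorphism class of $\Psi(T)$ depends only on that of $T$, and that $\Psi(T\oplus T')\cong\Psi(T)\oplus\Psi(T')$.

For $T=\rho V$ we can take $\iota_1=\iota_2$, and this map is a stable isomorphism of $K$-modules $U\to V$. So $\Psi(\rho V)$ is the cone of the canonical map
\[
\Ind_KV\to\Ind_{A_x}V\oplus\Ind_{A_y}V.
\]
By the tensor identity, this map is $c\otimes V$. Lemma~\ref{lem:polygon} now shows that $V$ is a summand of $\Psi(\rho V)$ in the stable category.

Suppose that $\rho N$ is algebraic, and let $T_1,\dots,T_l$ be the indecomposable objects of $\gen{\rho N}$. If $V\in\gen N$ is indecomposable and not free, then $\rho V$ is a direct sum of copies of the $T_i$. So $V$ is a stable summand of some $\Psi(T_i)$. This leaves finitely many possibilities for $V$.
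\end{proof}

\begin{proposition}\label{prop:centre}
A $\Lambda_q$-module $N$ is algebraic if and only if $N_x$ and $N_y$ are even and the pair $(\partial N_x,\partial N_y)$ on $\hat H(N)$ is algebraic.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:klein}, we may assume that $N_x$ and $N_y$ are even, and hence algebraic. Then $\rho N$ lies in $\gen{N_x}\times_{\vect}\gen{N_y}$. Apply Proposition~\ref{prop:circle}, and then Lemma~\ref{lem:glue} to the two functors given by Proposition~\ref{prop:ordered}.
\end{proof}

\begin{remark}\label{rmk:bockstein}
The strings with two free vertices which are $A_x$-modules are those with words $x(\delta^{-1}x)^{n-1}*$, $n\ge1$. Shorter words of this form are larger. So $\partial N_x$ is the Bockstein spectral sequence whose $n$-th differential is induced by the linear relation $x(\delta^{-1}x)^{n-1}$.
\end{remark}

\section{The criterion}

The \emph{size} of a pair is the couple formed by its dimension and the number of its non-zero differentials. We order sizes lexicographically. The next definition is by induction on the size. It is to be read together with Theorem~\ref{thm:main}, which guarantees at each stage that the derived spectral sequences exist.

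\begin{definition}\label{def:collapse}
Let $W$ be a pair, and delete the differentials which vanish on it.
\begin{enumerate}
\item[(R1)] Suppose that one of the spectral sequences has at least two differentials. Exchange the two if necessary, so that the horizontal one does. Then $W$ is \emph{collapsible} if $W'$ is collapsible and $W''$ is collapsible.
\end{enumerate}
In the remaining cases $W$ is a $\Lambda$-module. A missing differential is taken to be zero, with constant $0$.
\begin{enumerate}
\item[(R2)] Suppose that $t$ is not nilpotent on $W$. Write $W=W_0\oplus W_1$, with $t$ nilpotent on $W_0$ and invertible on $W_1$. Then $W$ is \emph{collapsible} if $W_0$ is collapsible and, in case $\alpha\beta\ne0$, all eigenvalues of $gh$ on $W_1$ are roots of unity.
\item[(R3)] Suppose that $t=0$ on $W$. Then $W$ is \emph{collapsible} if it is even.
\item[(R4)] Suppose that $t$ is nilpotent and non-zero on $W$. Let $q$ be the least power of $2$ with $t^qW=0$. Then $W$ is \emph{collapsible} if $W_x$ and $W_y$ are even and $(\partial W_x,\partial W_y)$ is collapsible.
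\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:main}
A pair is algebraic if and only if it is collapsible. In particular, this holds for modules over a dihedral $2$-group.
\end{theorem}

\begin{proof}
We use induction on the size.

In case (R1), $W'$ has the same dimension as $W$ and fewer differentials. So it is collapsible exactly when it is algebraic. If it is, then $W''$ is defined, and has smaller dimension than $W$ because $d_1\ne0$. The claim follows from Proposition~\ref{prop:split}.

In case (R2), $W_0$ has smaller dimension than $W$, and we apply Lemma~\ref{lem:inv}. Case (R3) is Lemma~\ref{lem:klein}.

In case (R4), the minimality of $q$ gives $\delta W\ne0$. So $\dim\hat H(W)<\dim W$, and we apply Proposition~\ref{prop:centre}.
\end{proof}

\begin{corollary}\label{cor:decide}
There is an algorithm which, given a finite group $\Gamma$ with dihedral Sylow $2$-subgroups and a $\Gamma$-module over a finite field of characteristic $2$, decides whether the module is algebraic.
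\end{corollary}

\begin{proof}
Restriction and induction preserve algebraic modules \cite[II.5]{Fe}, and every module is a summand of the module induced from its restriction to a Sylow $2$-subgroup. So we may assume that $\Gamma$ is a dihedral $2$-group. Extension of scalars is injective on Green rings, so we may take $k=\overline{\mathbb F}_2$. Then the eigenvalue condition in (R2) always holds.

The other steps of Definition~\ref{def:collapse} require only linear algebra and the decomposition of given pairs into strings and bands, as explained in Construction~\ref{con:derived}. Such a decomposition can be found by enumerating the candidates and the isomorphisms. The recursion stops because the size decreases.
\end{proof}

\section{Periodic and non-periodic modules}

In this section $\alpha=\beta=1$ and $q\ge2$, so that $\Lambda_q=kG$. We use the standard fact that the non-projective band modules for $G$ are periodic, see \cite[\S3]{Cr}.

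\subsection{Algebraic string modules}

\begin{theorem}\label{thm:strings}
Let $M$ and $N$ be non-trivial indecomposable algebraic $kG$-modules which are not projective over $\gen g$. Then they are self-dual strings with two free vertices, and so have even dimension. Write $M\preceq N$ if the larger free vertex of $M$ is at least that of $N$. If $M\preceq N$, then $M\otimes N\cong M\oplus M\oplus B$, where $B$ is a direct sum of band modules and projective modules.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:ordered} to $\gen{M\oplus N}$ and the homology $H$ of $x$. Neither module is killed by $H$, so both have two free vertices. We have $F(M)=I_i$ and $F(N)=I_j$, and $M\preceq N$ means $i\le j$.

By Lemmas~\ref{lem:full} and~\ref{lem:ss}, both modules are self-dual, and $M\otimes N\cong M\oplus M\oplus B$ with $H(B)=0$. Thus $x$ acts freely on $B$. The string $M$ begins and ends with a $y$-arrow, so $y$ acts freely on $M$, and hence on $B$. Therefore $B$ has no string summand.
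\end{proof}

The theorem and its counterpart for $h$ apply to every indecomposable algebraic module which is not trivial, projective or periodic.

\subsection{Craven's conjecture}

\begin{construction}\label{con:stretch}
Let $D$ be a line or a cycle whose arrows are labelled alternately $x$ and $y$, and in which every vertex is a source or a sink. Give each arrow a \emph{weight} $n\ge0$. Arrows of weight $0$ are left unchanged. For a $y$-arrow $u\to v$ of weight $n\ge1$, take $n$ \emph{runs}
\[
a^i_0\xrightarrow{x}a^i_1\xrightarrow{y}a^i_2\xrightarrow{x}\cdots\xrightarrow{x}a^i_{2q-1},\qquad 1\le i\le n,
\]
and replace the arrow by these runs together with the arrows
\[
u\xrightarrow{y}a^1_{2q-1},\qquad a^i_0\xrightarrow{y}a^{i+1}_{2q-1}\quad(1\le i<n),\qquad a^n_0\xrightarrow{y}v.
\]
Treat the $x$-arrows in the same way, with $x$ and $y$ exchanged. The new graph is again a line or a cycle with alternating labels. Let $M(D)$ be the $\Lambda$-module that it defines.
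\end{construction}

\begin{lemma}\label{lem:stretch}
Suppose that some weight is positive.
\begin{enumerate}
\item $M(D)$ is a faithful $kG$-module. The element $\delta$ kills the vertices of $D$, and acts freely on the span of each run.
\item The vertices of $D$ form a basis of $\hat H(M(D))$, on which $x$ and $y$ act through the arrows of weight $0$.
\item If the $kG$-module $\hat H(M(D))$ has an indecomposable summand of odd dimension, then $M(D)$ is not induced from a proper subgroup.
\end{enumerate}
\end{lemma}

\begin{proof}
Every arrow outside the runs goes from a source to a sink. So every path of length two lies in a run. Hence $t$ kills the vertices of $D$, and $ta_j=a_{j+2}$ on each run, where $a_j=0$ for $j\ge2q$. Thus $t^q=0$, and $t^{q/2}$ has equal kernel and image on each run.

We have $\delta a_j=t^{q/2}(gh)^{q/2}a_j$. The vector $(gh)^{q/2}a_j$ lies in the span of the run and of at most one further sink, which $t$ kills. So $\delta$ preserves the span of each run, and acts freely on it. In particular $z$ acts non-trivially, and the module is faithful because $\gen z$ is the only minimal normal subgroup of $G$. This proves (1). Statement (2) follows, since $a_{2q-1}\in\im\delta$.

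A module induced from a proper subgroup is induced from a subgroup $G'$ of index two, and $G'$ contains $z$. The functor $\hat H$ commutes with induction from $G'$. By Green's indecomposability theorem, all indecomposable summands of a module induced from $G'$ have even dimension. This proves (3).
\end{proof}

Let $M_n=M(D)$, where $D$ is a single $y$-arrow $u\to v$ of weight $n$. Let $B(m_1,n_1;m_2,n_2)=M(D)$, where $D$ is the quadrilateral
\[
u_1\xrightarrow{x}v_1\xleftarrow{y}u_2\xrightarrow{x}v_2\xleftarrow{y}u_1,
\]
and where the $x$-arrow and the $y$-arrow starting at $u_i$ have weights $m_i$ and $n_i$. Put $B_n=B(0,0;n,n)$. These modules are defined over $\mathbb F_2$, and $\dim M_n=2qn+2$ and $\dim B_n=4qn+4$.

\begin{theorem}\label{thm:craven}
For $n\ge1$, the $kG$-modules $M_n$ and $B_n$ are faithful and indecomposable, and are not induced from proper subgroups. The module $M_n$ is algebraic and not periodic. The module $B_n$ is periodic and not algebraic.
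\end{theorem}

\begin{proof}
Both modules are faithful by Lemma~\ref{lem:stretch}.

The module $M=M_n$ is a string, so it is indecomposable. We have $\hat H(M)=k\oplus k$, so $M$ is not induced. The vectors $u$ and $v$ are killed by $x$ and $\delta$, and the span of the runs is stable under both. Hence
\[
M_x\cong k\oplus k\oplus V,
\]
where $\delta$ acts freely on $V$. As $k$ is not periodic for the Klein four-group, $M$ is not periodic.

This decomposition also shows that $M_x$ is even and that all differentials of $\partial M_x$ vanish. The module $M_y$ is even because $y$ acts freely on $M$. The pair $(\partial M_x,\partial M_y)$ has dimension $2$, so it has at most one non-zero differential. It falls under (R3), and it is even for reasons of dimension. By Proposition~\ref{prop:centre}, $M$ is algebraic.

In the cycle defining $B_n$, the vertex $u_1$ is the only source with no neighbour in a run. So the cycle has no non-trivial rotational symmetry, and $B_n$ is a band. By Lemma~\ref{lem:stretch}, the module $\hat H(B_n)$ is the direct sum of the trivial modules and the zigzags spanned by the arrows of weight $0$. Explicitly, it is
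\[
ku_2\ \oplus\ \bigl(v_1\xleftarrow{x}u_1\xrightarrow{y}v_2\bigr).
\]
So $B_n$ is neither induced nor projective, and it is periodic. The second summand is inflated from the module $\Omega^{-1}k$ for the Klein four quotient of $G$, so it is not algebraic. Since $\hat H$ is a tensor functor from $kG$-modules to $kG$-modules, $B_n$ is not algebraic.
\end{proof}

The smallest of these counterexamples is the $6$-dimensional module $M_1$ for the dihedral group of order $8$:
\[
u\xrightarrow{y}a_3\xleftarrow{x}a_2\xleftarrow{y}a_1\xleftarrow{x}a_0\xrightarrow{y}v.
\]

\section{An example}

We show that the recursion detects more than restriction to Klein four-subgroups and the action on Tate cohomology. Let $q=2$, so that $G$ has order $8$, and consider the two $28$-dimensional modules
\[
B=B(1,1;2,2),\qquad B'=B(1,2;1,2).
\]
On both of them $x$ and $y$ act freely, so all four restrictions in (R4) are even. By Lemma~\ref{lem:stretch}, $\hat H(B)$ and $\hat H(B')$ are trivial modules with basis $u_1,u_2,v_1,v_2$.

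We compute the derived spectral sequences. On a run we have $\delta a_0=a_2+a_3$ and $\delta a_1=a_3$. A $y$-arrow $u\to v$ of weight $n$ spans, together with its runs, a direct summand of the restriction to $A_y$. In this summand, $y$ maps the span of
\[
u,\ a^1_1,\ a^1_0,\ \dots,\ a^n_1,\ a^n_0
\]
isomorphically onto the span of the remaining vertices. In the basis just listed, $y^{-1}\delta$ is strictly triangular with non-zero entries next to the diagonal. So it is a single nilpotent Jordan block of size $2n+1$.

By Remark~\ref{rmk:bockstein}, the arrow therefore contributes a differential $d_{2n+1}$ from $u$ to a non-zero multiple of $v$. The runs of the $x$-arrows contribute nothing, since $\delta$ acts freely on them. The same computation applies to the restriction to $A_x$.

Write $d_i$ for the horizontal and $d'_i$ for the vertical differentials. Up to non-zero scalars, the pair derived from $B$ is
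\[
d_3u_1=v_1,\qquad d_5u_2=v_2,\qquad d'_3u_1=v_2,\qquad d'_5u_2=v_1.
\]
Two applications of (R1) forget $d_5$ and $d_5'$ and leave the $\Lambda_1$-module $\Omega^{-1}k\oplus k$. This module is not even, so $B$ is not algebraic.

The pair derived from $B'$ is, again up to scalars,
\[
d_3u_1=v_1,\qquad d_3u_2=v_2,\qquad d'_5u_1=v_2,\qquad d'_5u_2=v_1.
\]
It has one differential in each direction, and $t=0$. It is even because $d_3$ acts freely. By (R3) and Theorem~\ref{thm:main}, the module $B'$ is algebraic.

\end{document}
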